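\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,mathrsfs,enumitem,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tf}{\mathtt{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
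\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title[2D directed polymers with arbitrary spatial correlations]{Free energy and second moment for\\ 2D directed polymers with arbitrary spatial correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the directed polymer on $\Z^2$ in an environment that is independent in time and stationary in space. We prove that, at high temperature, the free energy is comparable to minus the growth rate of the second moment of the partition function. The environment need not be Gaussian or mixing, and its covariance may have any sign and any decay. We only require a tail condition, which we show cannot be dropped. It holds for all bounded fields and all Gaussian fields, and for these the constants are absolute. In the critically correlated Gaussian case this upgrades the logarithmic asymptotics of Berger and Cottini to bounds that match up to a constant factor. The proof derives higher moment bounds from the covariance alone, by martingale inequalities in multiscale norms.
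\end{abstract}

\maketitle

\section{Introduction and main results}

A directed polymer is a random walk whose paths are reweighted by a space-time random field; see \cite{Com17} for an introduction. Let $(S_n)_{n\ge0}$ be the simple random walk on $\Z^2$, with law $\bP$, and let $\omega=(\omega(n,x))_{n\ge1,x\in\Z^2}$ be a random field with law $\PP$. We work throughout in the following setting.

\begin{assumption}\label{ass:stat}
The fields $\omega(n,\cdot)$, $n\ge1$, are i.i.d., their law is invariant under the translations of $\Z^2$, and $|\omega(1,0)|$ has a finite exponential moment.
\end{assumption}

At inverse temperature $\beta>0$, the weights and the normalized partition function are
\[
\eta(n,x)\coloneqq\frac{\e^{\beta\omega(n,x)}}{\EE[\e^{\beta\omega(n,x)}]}\,,\qquad
W_N^\beta\coloneqq\bE\Big[\prod_{n=1}^N\eta(n,S_n)\Big]\,.
\]
The free energy and the Lyapunov exponent of order $\theta>0$ are
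\[
\tf(\beta)\coloneqq\lim_{N\to\infty}\frac1N\EE\log W_N^\beta\le0\,,\qquad
\tf_\theta(\beta)\coloneqq\lim_{N\to\infty}\frac1N\log\EE\big[(W_N^\beta)^\theta\big]\,.
\]
These limits exist by super- or sub-additivity, and the first one is a supremum. The size of $|\tf|$ measures how strongly the polymer localizes. The exponent $\tf_2$ is a much simpler object: if $S'$ is an independent copy of $S$, then
\begin{equation}\label{eq:replica}
\EE\big[(W_N^\beta)^2\big]=\bE^{\otimes2}\Big[\prod_{n=1}^N\big(1+V(S_n-S_n')\big)\Big]\,,\qquad V(x)\coloneqq\Cov\big(\eta(1,0),\eta(1,x)\big)\,.
\end{equation}
Thus $\tf_2$ depends only on $V$, and it is non-decreasing in $V$.

\subsection{The free energy at high temperature}

\subsubsection{With i.i.d.\ or Gaussian disorder}
We write $f\asymp g$ if $f/g$ stays between two positive constants as $\beta\downarrow0$. After \cite{Lac10,BL17}, the order of $\tf$ in the i.i.d.\ case was found by Berger, Caravenna and Turchi \cite{BCT25} (upper bound) and Berger and Nakajima \cite{BN26} (lower bound).

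\begin{theoremalpha}\label{thm:iid}
For a non-degenerate i.i.d.\ environment, $-\tf(\beta)\asymp\tf_2(\beta)\asymp\e^{-\pi/V(0)}$.
\end{theoremalpha}

Lacoin \cite{Lac11} studied Gaussian environments with spatial covariance $h\ge0$ decaying as a power. He found the order of $\tf$ when the decay is slower than $|x|^{-2}$, and predicted the behavior $-\exp(-\mathrm{cst}/\beta)$ for the critical decay $|x|^{-2}$. Cao, Rang and Wu \cite{CRW26a} obtained the order of $\log|\tf|$ in the critical case, for a Brownian polymer. Building on \cite{CCD25}, Berger and Cottini \cite{BC26} obtained its leading term. Below, $\Sigma_h$ denotes the sum of $h$ over the even sublattice $\Z^2_{\rm even}$.

\begin{theoremalpha}[\cite{BC26}]\label{thm:BC}
Let $\omega(n,x)=\sum_yh_0(x-y)\hat\omega(n,y)$, where $h_0\ge0$ is symmetric, $\sum h_0^2=1$, and the $\hat\omega(n,y)$ are i.i.d.\ standard Gaussian variables. Let $h=h_0*h_0$. As $\beta\downarrow0$,
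\[
\log|\tf(\beta)|\sim
\begin{cases}
-\pi/(\Sigma_h\beta^2)&\text{if $h$ is summable},\\
-\mathscr C_a\,\beta^{-2/(a+2)}&\text{if $h(x)\sim(\log|x|)^a|x|^{-2}$ with $a>-1$}.
\end{cases}
\]
Here $\mathscr C_a=(2^{a-1}(a+2)^2z_a^2)^{1/(a+2)}$, and $z_a$ is the first positive zero of the Bessel function $J_{-1/(a+2)}$.
\end{theoremalpha}

\subsubsection{With arbitrary stationary disorder}
We determine $\tf$ itself up to a constant factor, and we assume no Gaussianity, positivity, decay or mixing. What remains is a condition on tails. Fix $p\ge20$ and set
\[
\Psi(y)\coloneqq|y-1|^p+y-1-\log y\,.
\]

\begin{assumption}[Tail condition with constant $K\ge1$]\label{ass:tail}
We have $\EE[\eta(1,0)^p]<\infty$, and for every probability measure $w$ on $\Z^2$ the average $X=\sum_xw(x)\eta(1,x)$ satisfies
\[
\EE[\Psi(X)]\le K\big(\Var(X)+\tf_2(\beta)^2\big)\,.
\]
\end{assumption}

\begin{theorem}\label{thm:main}
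There are constants $v_0,C>0$, depending only on $p$ and $K$, such that if Assumptions~\ref{ass:stat} and~\ref{ass:tail} hold and $V(0)\le v_0$, then
\[
C^{-1}\,\tf_2(\beta)\le-\tf(\beta)\le C\,\tf_2(\beta)\,.
\]
Moreover $C^{-1}\tf_2(\beta)\le\frac{\tf_\theta(\beta)}{\theta(\theta-1)}\le C\,\tf_2(\beta)$ for all $\theta\in(0,p]\setminus\{1\}$.
\end{theorem}

Since $V(0)=O(\beta^2)$, the condition $V(0)\le v_0$ just says that the temperature is high. The tail condition is mild.

\begin{proposition}\label{prop:examples}
In each of the following cases, Assumption~\ref{ass:tail} holds for all small $\beta$, with a constant $K$ that does not depend on $\beta$.
\begin{enumerate}[label=(\alph*)]
\item The field $\omega$ is bounded. Then $K$ depends only on $p$, as long as $\beta\|\omega\|_\infty\le1$.
\item We have $\omega(1,x)=\sum_{i\ge1}c_i(x)\hat\omega_i$ with $\sum_ic_i(x)^2=1$, where the $\hat\omega_i$ are i.i.d., centered, of variance one, and $|\hat\omega_1|$ has an exponential moment. Then $K$ and the range of $\beta$ depend only on $p$ and on the law of $\hat\omega_1$.
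\item We have $\EE[\e^{c\,\omega(1,0)^2}]<\infty$ for some $c>0$, and $V\ge0$ for small $\beta$.
\end{enumerate}
\end{proposition}

By Gram--Schmidt, case (b) contains every centered Gaussian field of variance one. It also contains i.i.d.\ fields and moving averages with any square-summable kernel. Case (a) contains every stationary field of bounded spins. So for bounded fields and for Gaussian fields, $-\tf\asymp\tf_2$ holds with \emph{absolute} constants.

Explicit asymptotics now come down to a computation on \eqref{eq:replica}. Here are some examples.

\begin{corollary}\label{cor:explicit}
Let $\omega$ be a centered Gaussian field with spatial covariance $h$, with $h(0)=1$.
\begin{enumerate}[label=(\roman*)]
\item If $h\ge0$ and $h(x)=(\log|x|)^a|x|^{-2}\big(1+O((\log|x|)^{-2})\big)$ for some $a\ge0$, then
\[
-\tf(\beta)\asymp\exp\big(-\mathscr C_a\,\beta^{-2/(a+2)}\big)\,.
\]
\item If $\sum_x|h(x)|\log^2(2+|x|)<\infty$ and $\Sigma_h>0$, then $-\tf(\beta)\asymp\exp(-\pi/(\Sigma_h\beta^2))$.
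\item If $\sum_x|h(x)|\log^2(2+|x|)<\infty$ and $\Sigma_h=0$, then $\log|\tf(\beta)|\sim-\pi/(\Gamma_h\beta^4)$, where
\[
\Gamma_h\coloneqq\frac12\sum_{x\in\Z^2_{\rm even}}h(x)^2+\sum_{n\ge1}\sum_{x,y\in\Z^2_{\rm even}}h(x)h(y)\bP(S_{2n}=x-y)\in[\tfrac12,\infty)\,.
\]
\end{enumerate}
Items (i) and (ii) also hold for every centered $\{-1,1\}$-valued field with covariance $h$. Finally, Theorem~\ref{thm:BC} remains true when the $\hat\omega(n,y)$ have any law as in Proposition~\ref{prop:examples}(b).
\end{corollary}

For $a=0$, item (i) reads $-\tf(\beta)\asymp\e^{-\pi/(\sqrt2\beta)}$. This is Lacoin's prediction with no error term in the exponent.

\subsection{Intermediate disorder}
The same estimates locate the transition for diffusively averaged partition functions. We write $W_N^\beta(\mu)$ for the partition function of a walk with initial law $\mu$.

\begin{theorem}\label{thm:transition}
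Let $\beta_N\to0$, and let Assumption~\ref{ass:tail} hold along $(\beta_N)$ with a fixed $K$. Let $\mu_N$ be probability measures on $\Z^2_{\rm even}$ with $\mu_N(x)\le\frac{C_0}N\ind_{\{|x|\le C_0\sqrt N\}}$ for some $C_0$. Then, in probability,
\[
W_N^{\beta_N}(\mu_N)\longrightarrow
\begin{cases}
1&\text{if }N\,\tf_2(\beta_N)\to0\,,\\
0&\text{if }N\,\tf_2(\beta_N)\to\infty\,.
\end{cases}
\]
\end{theorem}

This was known for i.i.d.\ disorder, see \cite{CSZ23,BCT25}. For Gaussian disorder with critical correlations, the transition was located to leading order in \cite{BC26}, and precisely in \cite{CRW26b}, where the limit in between is identified as the Stochastic Heat Flow.

\subsection{Further comments}

\subsubsection{About the sharpness of Theorem~\ref{thm:main}}
Assumption~\ref{ass:tail} cannot be removed.

\begin{proposition}\label{prop:counter}
There is an environment satisfying Assumption~\ref{ass:stat}, with all exponential moments finite, such that $\liminf_{\beta\downarrow0}|\tf(\beta)|/\tf_2(\beta)=0$.
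\end{proposition}

Nor does $|\tf|/\tf_2$ have a universal limit in our generality. It equals $1/2$ for a Gaussian field that is constant in space. A field that is i.i.d.\ as a function of $x_1+x_2$ gives the one-dimensional polymer, for which $\tf_2\sim\beta^4$ and $\tf\sim-\beta^4/6$ by \cite{Nak19}. One expects a common limit for the models attracted to the Stochastic Heat Flow (see \cite[Conjecture~1]{BN26} for the i.i.d.\ case). We do not prove this.

\subsubsection{On the proofs}
Under our assumptions nothing is known about correlations of order three or more. This rules out the expansions over several replicas used in \cite{GQT21,CSZ23,DHP26,CRW26b}, as well as the hypercontractivity used in \cite{BC26}. The percolation argument of \cite{BN26} needs independence in space. For Gaussian fields the bound $-\tf\le\tf_2/2$ follows from Chen's convexity theorem \cite{Che23}, but that tool is not available either. We proceed in three steps.

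First, $V$ is positive definite, and together with recurrence this shows that the polymer is close to the heat flow in mean square, up to a small multiple of the time $1/\tf_2$ (Section~\ref{sec:second}). Second, martingale inequalities and an induction over scales turn this into a bound on $p$-th moments (Section~\ref{sec:moments}). Third, we deduce both bounds on $\tf$. The lower bound (Section~\ref{sec:lower}) takes from \cite{BN26} the idea of propagating the regularity of the endpoint law, with a Lyapunov function in place of percolation. The upper bound (Section~\ref{sec:super}) is a block version of the fractional moment argument of \cite{CSY03}. As in \cite{BCT25,BC26}, the blocks are long enough for the second moment to be large.

\section{Some preliminaries: two replicas and multiscale norms}\label{sec:prelim}

From now on $\lambda\coloneqq\tf_2(\beta)$. The constants $c,C$ depend at most on $p$ and $K$, unless stated otherwise.

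\subsection{Notation}
We use the coordinates $\frac12(x_1+x_2,x_1-x_2)$. The even and odd sites become $\LL_0=\Z^2$ and $\LL_1=\Z^2+(\frac12,\frac12)$, and the steps of the walk are uniform on $\{\pm\frac12\}^2$. Every function below lives on one of these two lattices, and $\|\cdot\|$ is the $\ell^2$ norm. Let $P$ be the transition operator, $Q\coloneqq P^2$ and $q_n\coloneqq P^n\delta_0$.

We set $\hat f(k)\coloneqq\sum_xf(x)\e^{ik\cdot x}$ for $k\in\R^2$, and $\int_\TT$ denotes the average over $\TT\coloneqq[-\pi,\pi]^2$. The multiplier of $P$ is $\hat P(k)=\cos(k_1/2)\cos(k_2/2)$. On $\TT$ we have
\begin{equation}\label{eq:symbol}
\hat P\ge0\,,\qquad c|k|^2\le1-\hat Q(k)\le|k|^2/4\,.
\end{equation}

For a summable $u_0\ge0$, define
\[
u_n\coloneqq\eta(n,\cdot)\,Pu_{n-1}\,,\qquad\bar u_n\coloneqq u_n-\EE u_n=u_n-P^nu_0\,,
\]
so that $W_n^\beta(u_0)=\|u_n\|_1$. Let $\cF_n$ be generated by the environment up to time $n$.

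If $\rho\ge0$ is summable, then $M_j\coloneqq\rho*P^{n-j}u_j$, $j\le n$, is an $\ell^2$-valued martingale. Each ratio $X_x=M_j(x)/M_{j-1}(x)$ is an average of $\eta(j,\cdot)$ with $\cF_{j-1}$-measurable weights. By Jensen's inequality, the increment $\Delta M_j$ satisfies $\|\Delta M_j\|^p\le\|M_{j-1}\|^{p-2}\sum_xM_{j-1}(x)^2|X_x-1|^p$. Hence Assumption~\ref{ass:tail} gives
\begin{equation}\label{eq:jump}
\EE\big[\|\Delta M_j\|^p\,\big|\,\cF_{j-1}\big]\le K\|M_{j-1}\|^{p-2}\Big(\EE\big[\|\Delta M_j\|^2\,\big|\,\cF_{j-1}\big]+\lambda^2\|M_{j-1}\|^2\Big)\,.
\end{equation}

\subsection{The two-replica operator}
We view $V$ as a multiplication operator on $\ell^2(\LL_0)$, and define on $\ell^2(\LL_1)$
\[
\cV\coloneqq PVP\,,\qquad\cT\coloneqq P(1+V)P=Q+\cV\,,\qquad\cD_n\coloneqq\cT^n-Q^n\,.
\]
Since $1+V>0$, the matrix $\cT$ is symmetric with non-negative entries. They vanish for $|x-x'|_\infty>1$.

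There is a second positivity, on the Fourier side. Being a covariance, $V$ can be written $V(x)=\int\e^{ik\cdot x}\nu(\dd k)$, with $\nu\ge0$ of mass $V(0)$. So each operator $A\in\{Q,\cV,\cT^n,\cD_n\}$ acts on Fourier transforms, restricted to $\TT$, through a non-negative kernel. Thus
\begin{equation}\label{eq:sharp}
|\widehat{Af}|\le\widehat{Af^\sharp}\quad\text{on }\TT\,,\qquad\text{where }\widehat{f^\sharp}\coloneqq|\hat f|\text{ on }\TT\,.
\end{equation}
Write $f\preceq g$ if $\hat g-\hat f\ge0$ on $\TT$. These operators preserve this order. Since $\cD_n$ is the sum of all words of length $n$ in $Q$ and $\cV$ that contain $\cV$,
\begin{equation}\label{eq:words}
\cD_{n+m}f\succeq\cD_nQ^mf\quad\text{and}\quad\cD_{2n}f\succeq\cD_n^2f\qquad\text{for all }f\succeq0\,.
\end{equation}

Let $u\star u(x)\coloneqq\sum_yu(y)u(y+x)$. Then $\EE[u_n\star u_n]=((1+V)Q)^n(u_0\star u_0)$. So if $\rho$ is symmetric and $\rho*\rho=Pf$, we get the variance formula
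\begin{equation}\label{eq:variance}
\EE\|\rho*\bar u_n\|^2=\langle u_0\star u_0,P\cD_nf\rangle=\int_\TT|\hat u_0|^2\,\hat P\;\widehat{\cD_nf}\,.
\end{equation}

\begin{lemma}
We have $\|\cT\|=\e^\lambda$ and $0\le\lambda\le V(0)$.
\end{lemma}

\begin{proof}
We have $\EE[(W_n^\beta)^2]=\|\cT^nq_1\|_1\le Cn\|\cT\|^n$. Conversely, by \eqref{eq:sharp}, the entries of $P\cT^nP$ are at most $\langle q_1,\cT^nq_1\rangle\le\EE[(W_n^\beta)^2]$, and each row has at most $(2n+3)^2$ non-zero entries. Hence $\|\cT\|^{n+2}\le(1+V(0))^2(2n+3)^2\,\EE[(W_n^\beta)^2]$. The bounds on $\lambda$ follow from $\EE W_n^\beta=1$ and $|V|\le V(0)$.
\end{proof}

\subsection{Multiscale norms}
Let $\delta\in(0,\frac1{100}]$ be a small parameter and let $L$ be a power of two. We assume that
\begin{equation}\label{eq:standing}
V(0)\le\delta\quad\text{and}\quad\lambda L\le\delta\,,\qquad\text{and we set }\gep\coloneqq(\log(1/\delta))^{-1/2}\ge\delta\,.
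\end{equation}
The letters $r$ and $t$ always denote powers of two. For $\sigma\in\{\frac18,\frac16,\frac14\}$, define the norms
\[
|u|_t\coloneqq\|P^{t-1}u\|\,,\qquad N_{\sigma,t}(u)\coloneqq\sum_{1\le r\le t}(r/t)^\sigma|u|_r\,,\qquad N_\sigma\coloneqq N_{\sigma,L}\,.
\]
The operator $P$ is a contraction for each of them, and $N_\sigma(u)\le C\|u\|$. Moreover,
\begin{equation}\label{eq:sobolev}
\int_\TT\frac{|\hat u(k)|^2}{(1+\sqrt t|k|)^{4\sigma}}\le C\,N_{\sigma,t}(u)^2\,.
\end{equation}
Indeed, given $k$, take the largest $r\le t$ with $r|k|^2\le1$, or $r=1$ if there is none. Then $\hat Q(k)^{r-1}\ge\frac34$ and $r/t\ge\frac12(1+\sqrt t|k|)^{-2}$.

\section{Proof of the main theorems}

\subsection{Three key estimates}
The first estimate bounds variances through \eqref{eq:variance}. It is proved in Section~\ref{sec:second}.

\begin{proposition}\label{prop:var}
Assume \eqref{eq:standing} with $\delta$ small enough. For $2\le t\le L$, $n\ge0$ and $k\in\TT$,
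\[
0\le\widehat{\cD_nq_{2t-3}}(k)\le\frac{C\gep\,\e^{n/t}}{1+\sqrt t|k|}\,.
\]
\end{proposition}

The second estimate, proved in Section~\ref{sec:moments}, says that $u_n$ stays close to the heat flow up to time~$L$.

\begin{proposition}\label{prop:mom}
Assume \eqref{eq:standing} with $\delta$ small enough. For $\sigma\in\{\frac18,\frac16\}$ and all summable $u_0\ge0$,
\[
\Big\|\max_{n\le L}N_\sigma(\bar u_n)\Big\|_{L^p}\le C\gep^{1/p}N_\sigma(u_0)\,.
\]
\end{proposition}

If $C\gep^{1/p}\le1$, iterating over $B$ blocks gives
\begin{equation}\label{eq:iterate}
\Big\|\max_{n\le BL}N_\sigma(u_n)\Big\|_{L^p}\le2^{B+1}N_\sigma(u_0)\,.
\end{equation}
The third estimate is super-critical. It is proved in Section~\ref{sec:super}.

\begin{proposition}\label{prop:super}
For every $\gamma>0$ there are $v_\gamma,C_\gamma>0$, depending only on $\gamma,p,K$, with the following property. If $V(0)\le v_\gamma$ and $\lambda>0$, there is an even integer $T\le C_\gamma/\lambda$ such that $\EE[W_T^\beta(\mu)^{1/2}]\le\gamma$ for every probability measure $\mu$ on $\LL_0$ supported in a square of side $\sqrt T$.
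\end{proposition}

\subsection{Upper bound on the free energy}
We may assume that $\lambda>0$. We use the usual coarse-graining, see \cite{Lac10,BCT25}. Tile $\LL_0$ by the squares $\Lambda_y=\sqrt T(y+[0,1)^2)$, $y\in\Z^2$. If $u_0$ is a probability measure on $\Lambda_y$, then Proposition~\ref{prop:super}, Jensen's inequality and the Gaussian tails of the walk give
\[
\sum_{y'\in\Z^2}\EE\big[u_T(\Lambda_{y'})^{1/2}\big]\le\sum_{y'\in\Z^2}\min\big(\gamma,C\e^{-c|y-y'|^2}\big)\le\frac12\,,
\]
for a small absolute $\gamma$. Split $W_{jT}^\beta(u_0)$ according to the squares visited at times $T,2T,\dots,jT$. The square root is sub-additive, so successive conditioning gives
\begin{equation}\label{eq:half}
\EE\big[W_{jT}^\beta(u_0)^{1/2}\big]\le2^{-j}\,.
\end{equation}
Therefore $\tf\le2\tf_{1/2}\le-(2\log2)/T\le-c\lambda$.\qed

\subsection{Lower bound on the free energy}\label{sec:lower}
We show that $\tf\ge-C/L$ whenever \eqref{eq:standing} holds with a small fixed $\delta$. Taking $L$ maximal, or $L\to\infty$ if $\lambda=0$, then gives $\tf\ge-C\lambda$.

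We measure the roughness of a non-zero $u\ge0$ by $\cR(u)\coloneqq N_{1/8}(u)/N_{1/6}(u)\ge1$. The heat flow reduces it at a bounded cost.

\begin{lemma}\label{lem:heat}
There is an absolute constant $A\ge1$ such that for every non-zero summable $u\ge0$ there is $n=n(u)\in[1,L]$ with $N_{1/6}(P^nu)\ge N_{1/6}(u)/A$, and
\[
\text{either}\quad\cR(P^nu)\le\tfrac1{10}\cR(u)\,,\qquad\text{or}\quad n=L\text{ and }\cR(P^nu)\le A\,.
\]
\end{lemma}

\begin{proof}
The ratio $q_{2n}(x)/q_{2n}(0)$ is non-decreasing in $n$, by the binomial formula, and $q_{2n}(0)$ is of order $1/(n+1)$. So $q_{2t-2}\le Cq_{4t-2}$. Since $u\star u\ge0$, this gives $|u|_{2t}\le|u|_t\le C|u|_{2t}$. Hence, if $n\le L$ is a power of two, $N_\sigma(P^nu)$ is comparable to
\[
U_\sigma(n)\coloneqq\sum_{n\le t\le L}(t/L)^\sigma|u|_t\,.
\]
In particular $\cR(P^nu)\le C(L/n)^{1/24}$. Also, $U\coloneqq U_{1/6}$ satisfies $U(t)\le C_1U(2t)$ for $t<L$, with an absolute $C_1\ge2$.

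Fix an integer $J$, and let $n\le L$ be the largest power of two with $U(n)\ge\frac12C_1^{-J}U(1)$. If $n=L$ we are done. Otherwise $U(2n)<\frac12C_1^{-J}U(1)$, which forces $2^{1-J}n>1$ and $U(2^{1-J}n)<\frac12U(1)$. So the scales $t\le2^{-J}n$ carry half of $N_{1/6}(u)$, and $\cR(u)\ge\frac12(2^JL/n)^{1/24}$. It remains to take $J$ large.
\end{proof}

\begin{lemma}\label{lem:drift}
If $\delta$ is small enough, then for every non-zero summable $u_0\ge0$ there is a stopping time $\tau\in[1,L]$ such that
\[
\EE\log N_{1/6}(u_\tau)\ge\log N_{1/6}(u_0)-C\,,\qquad
\EE\log\cR(u_\tau)\le\log\cR(u_0)-1+\frac CL\,\EE[\tau]\,.
\]
\end{lemma}

\begin{proof}
Let $n=n(u_0)$, $g=P^nu_0$ and $f=\sum_{t\le L}(t/L)^{1/6}Q^{t-1}g/|g|_t$. Then $f\ge0$, and $|\langle f,u\rangle|\le N_{1/6}(u)$ for all $u$, with equality for $u=g$. The positive martingale $M_j=\langle f,P^{n-j}u_j\rangle$, $j\le n$, therefore satisfies
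\[
M_j\le N_{1/6}(u_j)\,,\qquad M_0=N_{1/6}(P^nu_0)\ge N_{1/6}(u_0)/A\,.
\]
Let $\tau$ be the first $j$ with $M_j<M_0/2$, or $\tau=n$ if there is none.

By Proposition~\ref{prop:mom}, $\Var(M_n)\le\alpha^2M_0^2$ with $\alpha\coloneqq AC\gep^{1/p}$. So $\PP(\tau<n)\le4\alpha^2$ by Doob's inequality. Each ratio $M_j/M_{j-1}$ is an average of $\eta(j,\cdot)$, and $M_{j-1}\ge M_0/2$ for $j\le\tau$. Hence Assumption~\ref{ass:tail} gives, for small $\delta$,
\begin{equation}\label{eq:logloss}
\EE\log\frac{M_0}{M_\tau}\le K\big(4\alpha^2+L\lambda^2\big)\le\frac1{10}\,.
\end{equation}
This proves the first inequality.

Next write $u_\tau=P^\tau u_0+\bar u_\tau$, and note that $N_{1/8}(u_0)\le A\cR(u_0)M_0$. For small $\delta$, Proposition~\ref{prop:mom} yields
\[
\EE N_{1/8}(u_\tau)\le N_{1/8}(P^nu_0)+(4\alpha^2+\alpha)N_{1/8}(u_0)\le M_0\big(\cR(P^nu_0)+\tfrac1{10}\cR(u_0)\big)\,.
\]
By Jensen's inequality and \eqref{eq:logloss},
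\[
\EE\log\cR(u_\tau)\le\log\big(\cR(P^nu_0)+\tfrac1{10}\cR(u_0)\big)+\tfrac1{10}\,.
\]
In the first case of Lemma~\ref{lem:heat}, this is at most $\log\cR(u_0)-1$. In the second case it is at most $\log\cR(u_0)+C$, and $\EE[\tau]\ge L/2$.
\end{proof}

Start from $u_0=\delta_0$ and apply Lemma~\ref{lem:drift} repeatedly, using the strong Markov property. This gives stopping times $0=\tau_0<\tau_1<\cdots$. Let $I\le N$ be the first index with $\tau_I\ge N$. Since $\cR\ge1$ and $\tau_I\le N+L$, summing the second inequality of the lemma gives $\EE[I]\le\log\cR(\delta_0)+C(N+L)/L$. Now $\log W_n^\beta$ is a supermartingale and $W_n^\beta\ge cN_{1/6}(u_n)$. So the first inequality gives
\[
\EE\log W_N^\beta\ge\EE\log W_{\tau_I}^\beta\ge\log\big(cN_{1/6}(\delta_0)\big)-C\,\EE[I]\,.
\]
Dividing by $N$ and letting $N\to\infty$, we obtain $\tf\ge-C/L$.\qed

\subsection{Lyapunov exponents}
For $u_0=\delta_0$ we have $W_n^\beta\le Cn\|u_n\|\le CnL^{1/8}N_{1/8}(u_n)$. So \eqref{eq:iterate} gives $\tf_p\le C/L$, and hence $\tf_p\le C\lambda$. The function $\theta\mapsto\tf_\theta$ is convex, vanishes at $0$ and $1$, and is at least $\theta\tf$. Therefore
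\begin{align*}
2(\theta-1)|\tf_{1/2}|&\le\tf_\theta\le\tfrac{\theta-1}{p-1}\,\tf_p&&\text{for }\theta\in(1,p]\,,\\
2\min(\theta,1-\theta)|\tf_{1/2}|&\le-\tf_\theta\le\min\big(\theta|\tf|,(1-\theta)\lambda\big)&&\text{for }\theta\in(0,1)\,.
\end{align*}
Since $|\tf_{1/2}|\ge c\lambda$, this completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Proof of Theorem~\ref{thm:transition}}
Here constants may depend on $C_0$. Suppose that $N\lambda\to\infty$, so that $N/T\to\infty$. The support of $\mu_N$ meets at most $CN/T$ squares $\Lambda_y$. By \eqref{eq:half}, $\EE[W_N^{\beta_N}(\mu_N)^{1/2}]\le C(N/T)2^{-\lfloor N/T\rfloor}\to0$.

Suppose that $N\lambda\to0$, and take $L\in[N,2N)$. Then \eqref{eq:standing} holds with $\delta\to0$. For $u_0=\mu_N$, Proposition~\ref{prop:var} and \eqref{eq:variance} give $\EE|\bar u_N|_L^2\le C\gep/N$. Now $W_N^{\beta_N}(\mu_N)-1=\sum_xP^{L-1}\bar u_N(x)$. We use Cauchy--Schwarz on $\{|x|\le b\sqrt N\}$, and $\EE|\bar u_N|\le2P^N\mu_N$ outside. This gives $\EE|W_N^{\beta_N}(\mu_N)-1|\le Cb\sqrt\gep+Cb^{-2}$ for all $b\ge1$, and the claim follows.\qed

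\section{From second to higher moments: proof of Proposition~\ref{prop:mom}}\label{sec:moments}

We use two classical inequalities. Let $(M_j)_{m\le j\le n}$ be a martingale in a Hilbert space, and let $\langle M\rangle\coloneqq\sum_{m<j\le n}\EE[\|\Delta M_j\|^2|\cF_{j-1}]$. The Burkholder--Rosenthal inequality \cite[Thm.~4.1]{Pin94} gives
\[
\EE\|M_n-M_m\|^p\le C\,\EE\big[\langle M\rangle^{p/2}\big]+C\sum_j\EE\|\Delta M_j\|^p\,.
\]
The Garsia--Neveu inequality \cite[Ch.~VI]{DM82} gives $\|\langle M\rangle\|_{L^{p/2}}\le\frac p2\|U\|_{L^{p/2}}$, provided that $\EE[\|M_n-M_j\|^2|\cF_j]\le\EE[U|\cF_j]$ for all $j$.

\subsection{One scale}
For $t\le L$ and $n\le2t$,
\begin{equation}\label{eq:var-scale}
\EE|\bar u_n|_t^2\le C\gep\,N_{1/4,t}(u_0)^2\,.
\end{equation}
For $t\ge2$ this follows from \eqref{eq:variance} with $\rho=q_{t-1}$, Proposition~\ref{prop:var} and \eqref{eq:sobolev}. For $t=1$ it follows from $\EE\|\bar u_n\|^2\le3V(0)\|u_0\|^2$, valid for $n\le2$.

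Let $m<n\le m+2t$. Set $M_j=P^{t-1+n-j}u_j$ and $Y=\max_{m\le j\le n}N_{1/4,t}(u_j)$, so that $\|M_j\|\le Y$. By \eqref{eq:var-scale} and the Markov property, we may take $U=C\gep Y^2$ above. Then \eqref{eq:jump} and H\"older's inequality give
\[
\sum_j\EE\|\Delta M_j\|^p\le K\,\EE\big[Y^{p-2}\langle M\rangle\big]+2Kt\lambda^2\,\EE[Y^p]\le C\gep\,\EE[Y^p]\,.
\]
We conclude that
\begin{equation}\label{eq:one-scale}
\big\|\,|u_n-P^{n-m}u_m|_t\,\big\|_{L^p}\le C\gep^{1/p}\sum_{r\le t}(r/t)^{1/4}\Big\|\max_{m\le j\le n}|u_j|_r\Big\|_{L^p}\,.
\end{equation}

\subsection{Summing over scales}
Let $v$ be one of the sequences $u$, $\bar u$ and $\EE u$. Define
\[
F_v(t)^p\coloneqq\sum_{i=0}^{L/t}\EE|v_{it}|_t^p\,,\qquad F_v^*(t)^p\coloneqq\sum_{i=1}^{L/t}\EE\max_{(i-1)t\le j\le it}|v_j|_t^p\,,
\]
and let $\mathbf F_v\coloneqq\sum_{t\le L}(t/L)^\sigma F_v(t)$ and $\mathbf F_v^*\coloneqq\sum_{t\le L}(t/L)^\sigma F_v^*(t)$. These are finite because $\eta\in L^p$. We prove three inequalities between them.

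\smallskip\noindent\emph{Maximal inequality.} For $(i-1)r\le j\le ir$ we have $|v_j|_{2r}\le\|P^{r-1+ir-j}v_j\|$. The right side is the norm of a martingale, and it equals $|v_{ir}|_r$ at $j=ir$. By Doob's inequality, $F_v^*(2r)\le2F_v(r)$. Also $F_v^*(1)\le2F_v(1)$. Hence
\begin{equation}\label{eq:F1}
\mathbf F_v^*\le C\,\mathbf F_v\,.
\end{equation}

\noindent\emph{Heat flow.} We have $|P^{it}u_0|_t=\|P^{(i+1)t-1}u_0\|$. Grouping the values of $(i+1)t$ dyadically gives $F_{\EE u}(t)\le2\sum_{t\le r\le L}(r/t)^{1/p}|u_0|_r$. Since $\sigma>1/p$,
\begin{equation}\label{eq:F2}
\mathbf F_{\EE u}\le CN_\sigma(u_0)\,.
\end{equation}

\noindent\emph{Recursion.} For $n=it>0$, let $m$ be the largest multiple of $2t$ with $m<n$. Then $n-m\in\{t,2t\}$, so
\[
|\bar u_n|_t\le|\bar u_m|_{2t}+|u_n-P^{n-m}u_m|_t\,.
\]
Each $m$ arises from at most two values of $i$. By \eqref{eq:one-scale} and Minkowski's inequality,
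\[
F_{\bar u}(t)\le2^{1/p}F_{\bar u}(2t)+C\gep^{1/p}\sum_{r\le t}(r/t)^{1/4}F_u^*(r)\,,
\]
where $F_{\bar u}(2L)\coloneqq0$ because $\bar u_0=0$. We multiply by $(t/L)^\sigma$ and sum over $t$. Since $\sigma<1/4$,
\begin{equation}\label{eq:F3}
\mathbf F_{\bar u}\le2^{1/p-\sigma}\,\mathbf F_{\bar u}+C\gep^{1/p}\,\mathbf F_u^*\,.
\end{equation}

By \eqref{eq:F1} and \eqref{eq:F2}, $\mathbf F_u^*\le C(\mathbf F_{\bar u}+N_\sigma(u_0))$. As $2^{1/p-\sigma}<1$, inequality \eqref{eq:F3} gives $\mathbf F_{\bar u}\le C\gep^{1/p}N_\sigma(u_0)$ for small $\delta$. The quantity in Proposition~\ref{prop:mom} is at most $\mathbf F_{\bar u}^*\le C\mathbf F_{\bar u}$.\qed

\section{The super-critical estimate: proof of Proposition~\ref{prop:super}}\label{sec:super}

In this section $\lambda>0$, the parameter $\delta$ is small and fixed, and $V(0)\le\delta/2$. We take $L$ maximal in \eqref{eq:standing}, so that $L\ge2$ and $\lambda L>\delta/2$.

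\subsection{The main steps}
Fix an even Schwartz probability density $\varrho$ on $\R^2$, with $\varrho(0)>0$ and with Fourier transform supported in $\{|k|\le\frac12\}$. For $R\ge1$ let $\rho(x)\coloneqq R^{-2}\varrho(x/R)$, $x\in\LL_0$. By Poisson summation, $\rho$ is a probability measure, and on $\TT$ the function $\hat\rho$ is supported in $\{|k|\le1/(2R)\}$. By \eqref{eq:symbol},
\begin{equation}\label{eq:band}
\hat Q^s\ge\tfrac12\quad\text{on the support of }\hat\rho\,,\qquad\text{for }0\le s\le R^2\,.
\end{equation}
We call $u\ge0$ \emph{confined} if at least nine tenths of its mass lies in $\{|x|\le R\}$. Let $\Theta(x)\coloneqq x^2/(1+x)$, which is convex and increasing on $\R_+$. The next lemma says that a block of length $m$ creates fluctuations much larger than $m/R^2$, even when rare events are discounted.

\begin{lemma}\label{lem:fluct}
For every $A\ge1$ there are integers $B,\Gamma\ge1$, depending only on $A,p,K$, such that the following holds. If $m=BL$, $R^2\ge\Gamma m$ and $\lambda R\le1$, then for every confined probability measure $u_0$ on $\LL_0$,
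\[
\EE\,\Theta\big(R\|\rho*P\bar u_m\|\big)\ge Am/R^2\,.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:super}]
Let $\kappa\in(0,1)$ and $A\ge1$. Take $m$ and $\Gamma$ from Lemma~\ref{lem:fluct}, and set $T=\Gamma m$ and $R=\sqrt T/\kappa$. Then $T\le\Gamma B/\lambda$. Moreover $\lambda R\le\sqrt{\Gamma B\lambda}/\kappa\le1$ if $V(0)$ is small enough. Consider the concave functionals
\[
\Phi_s(u)\coloneqq\frac1R\sum_x\big(\rho*P^su(x)\big)^{1/2}\,,\qquad0\le s\le T\,.
\]

Let $u_0$ be a confined probability measure with finite support, and let $s\le T-m$. Put $b=\rho*P^{s+m}u_0$ and $d=\rho*P^s\bar u_m$. Then $\EE d=0$ and $b\le CR^{-2}$. Because of the support of $\hat\rho$, we also have $|d|\le\|d\|/R$. If $b(x)=0$ then $d(x)=0$, and at all other points
\[
\sqrt b+\frac d{2\sqrt b}-\sqrt{b+d}=\frac{(\sqrt{b+d}-\sqrt b)^2}{2\sqrt b}\ge\frac{d^2}{8\sqrt b\,(b+|d|)}\ge\frac{cR^3d^2}{1+R\|d\|}\,.
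\]
Summing over $x$ gives $\Phi_{s+m}(u_0)-\EE\Phi_s(u_m)\ge c\,\EE\Theta(R\|d\|)$. By \eqref{eq:band}, $\|d\|\ge\frac12\|\rho*P\bar u_m\|$. So by Lemma~\ref{lem:fluct} the decrement is at least $cAm/R^2$. If $u_0$ is not confined, it is still non-negative.

Now start from $u_0=\mu$ as in the proposition, translated so that its support contains $0$. We apply the above on successive blocks, and use that $\Phi_s$ is homogeneous of degree $\frac12$. This gives
\[
\frac{cAm}{R^2}\sum_{i=0}^{\Gamma-1}\EE\big[W_{im}^\beta(\mu)^{1/2};\,u_{im}\text{ is confined}\big]\le\Phi_T(\mu)\le C\,,
\]
where the last bound is Cauchy--Schwarz with the weight $(1+|x|/R)^4$. On the other hand, for $n\le T$, Chebyshev's inequality gives
\[
\EE\big[W_n^\beta(\mu)^{1/2};\,u_n\text{ is not confined}\big]\le\big(10\,P^n\mu(\{|x|>R\})\big)^{1/2}\le5\kappa\,.
\]
Since $\EE[W_n^\beta(\mu)^{1/2}]$ is non-increasing in $n$, we get $\EE[W_T^\beta(\mu)^{1/2}]\le C/(A\kappa^2)+5\kappa$. We choose $\kappa$ small, and then $A$ large.
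\end{proof}

\subsection{Proof of Lemma~\ref{lem:fluct}}
The growth of the second moment enters through the following lemma, proved in Section~\ref{sec:second}.

\begin{lemma}\label{lem:ground}
There is $\phi\ge0$ on $\LL_1$, supported in a square of side $C\lambda^{-1/2}$, such that $\|\phi\|=1$, $\|\phi\|_1\ge\frac12\sqrt L$ and $\cT\phi\ge\e^{\lambda/2}\phi$ pointwise.
\end{lemma}

The expectation in Lemma~\ref{lem:fluct} is a convex and translation invariant function of $u_0$, so it can only decrease when $u_0$ is convolved with $\rho$. It is thus enough to treat $u_0=\rho*\mu$, with $\mu$ a confined probability measure. Set
\[
H_j\coloneqq R\,\rho*P^{m+1-j}\bar u_j\,,\qquad\chi\coloneqq P(\rho*\rho)\,,\qquad a\coloneqq\cD_m\chi\,,\qquad v\coloneqq R^2\langle\chi,a\rangle\,.
\]
Then $(H_j)_{j\le m}$ is a martingale with $H_0=0$, and $\chi\succeq0$, $a\succeq0$. Since $\mu$ is confined, $|\hat\mu|\ge\frac12$ on the support of $\hat\rho$. So by \eqref{eq:variance},
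\begin{equation}\label{eq:Hm}
\EE\|H_m\|^2=R^2\int_\TT|\hat\mu|^2\,\hat\chi\,\hat a\ge\frac v4\,.
\end{equation}
Constants that may depend on $B$ carry it as a subscript.

\smallskip\noindent\emph{Step 1: the variance is large.} By \eqref{eq:words},
\begin{equation}\label{eq:v-square}
v\ge R^2\|\cD_{m/2}\chi\|^2\,.
\end{equation}
We have $0\le\chi\le CR^{-2}$. If $\Gamma$ is large, some translate $\chi'$ of $\chi$ is at least $cR^{-2}$ on the support of $\phi$. By \eqref{eq:sharp} and Lemma~\ref{lem:ground},
\[
\|\cD_{m/2}\chi\|\ge\|\cD_{m/2}\chi'\|\ge\langle\cT^{m/2}\phi,\chi'\rangle-\langle\phi,Q^{m/2}\chi'\rangle\ge\big(c\,\e^{\lambda m/4}-C\big)\frac{\|\phi\|_1}{R^2}\,.
\]
Since $\lambda m\ge\delta B/2$, we obtain for large $B$
\begin{equation}\label{eq:v-large}
v\ge\frac{c\,\e^{\delta B/4}}B\,\frac m{R^2}\ge\frac m{R^2}\,.
\end{equation}

\noindent\emph{Step 2: conditional variances are small.} Let $Y_j\coloneqq\EE[\|H_m-H_j\|^2|\cF_j]$. We claim that
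\begin{equation}\label{eq:Y}
\EE\max_{j\le m}Y_j^{10}\le C_B\,v^{5/4}\qquad\text{if }v\le1\,.
\end{equation}
Since $\cD_m=\cT^{m/2}\cD_{m/2}+\cD_{m/2}Q^{m/2}$ and $0\preceq Q^{m/2}\chi\preceq\chi$, inequality \eqref{eq:v-square} gives $\|a\|\le C_B\sqrt v/R$. The weighted bound \eqref{eq:weighted} below, applied to $\cT$ and to $Q$, gives $\|(1+|x|/R)^2a\|\le C_B/R$. Splitting at $|x|=Rv^{-1/4}$ and using Cauchy--Schwarz, we find $\hat a\le\|a\|_1\le C_Bv^{1/4}$.

Also $\chi\preceq2q_{2L-3}$ by \eqref{eq:band}, so Proposition~\ref{prop:var} gives $\hat a(k)\le C_B(1+\sqrt L|k|)^{-1}$. The geometric mean of these two bounds is
\[
\hat a(k)\le C_B\,v^{1/8}(1+\sqrt L|k|)^{-1/2}\,.
\]
By \eqref{eq:words} and \eqref{eq:band}, $\cD_{m-j}\chi\preceq2a$. So \eqref{eq:variance} and \eqref{eq:sobolev} give $Y_j\le C_Bv^{1/8}R^2N_{1/8}(u_j)^2$. Since $N_{1/8}(u_0)\le C\|\rho\|\le C/R$ and $p\ge20$, the claim follows from \eqref{eq:iterate}.

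\smallskip\noindent\emph{Step 3: conclusion.} For a random variable $\xi\ge0$, Cauchy--Schwarz gives
\begin{equation}\label{eq:PZ}
\EE\Theta(\xi)\ge\frac{\EE[\xi^2]^2}{\EE[\xi^2+\xi^3]}\ge\frac{\EE[\xi^2]^2}{2\EE[\xi^2]+\EE[\xi^p]}\,.
\end{equation}
Let $\tau$ be the first $j$ with $\|H_j\|>1$, or $\tau=m$ if there is none. We have $Y_m=0$ and $Y_\tau\le1+Y_\tau^{10}$. So if $v\le1$, then \eqref{eq:Hm} and \eqref{eq:Y} give
\[
\frac v4\le\EE\|H_\tau\|^2+\EE[Y_\tau]\le\EE\|H_\tau\|^2+\PP(\tau<m)+C_Bv^{5/4}\le2\,\EE\|H_\tau\|^2+C_Bv^{5/4}\,.
\]
Hence there is $v_B>0$ such that $\EE\|H_\tau\|^2\ge v/10$ whenever $v\le v_B$.

Suppose that $v\le v_B$. We have $\|H_\tau\|^p\le2^{p-2}\|H_\tau\|^2+2^p\|\Delta H_\tau\|^p$. For $j<\tau$, the martingale $R\,\rho*P^{m+1-j}u_j$ has norm at most $1+R\|\rho\|\le C$. So \eqref{eq:jump} gives
\[
\EE\|H_\tau\|^p\le C\big(\EE\|H_\tau\|^2+m\lambda^2\big)\le C\,\EE\|H_\tau\|^2\,,
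\]
because $m\lambda^2\le m/R^2\le v$. As $\Theta(\|H_j\|)$ is a submartingale, \eqref{eq:PZ} yields $\EE\Theta(\|H_m\|)\ge cv$. Here $c$ does not depend on $B$.

Suppose that $v>v_B$. By \eqref{eq:band}, $\|H_m\|\le CR|\bar u_m|_L$, so $\EE\|H_m\|^p\le C_B$ by \eqref{eq:iterate}. Then \eqref{eq:Hm} and \eqref{eq:PZ} give $\EE\Theta(\|H_m\|)\ge c_B$.

In both cases $\EE\Theta(\|H_m\|)\ge\min(cv,c_B)$. By \eqref{eq:v-large} we can choose $B$ so that $cv\ge Am/R^2$. We then take $\Gamma\ge A/c_B$.\qed

\section{Second moment estimates: proof of Proposition~\ref{prop:var} and Lemma~\ref{lem:ground}}\label{sec:second}

This section is deterministic, and its constants are absolute. We assume \eqref{eq:standing}.

\subsection{Three tools}
\emph{Weights.} If $\varphi$ is $\kappa$-Lipschitz, then
\begin{equation}\label{eq:weighted}
\|\e^\varphi\cT^nf\|\le2\,\e^{n(\lambda+\kappa^2)}\|\e^\varphi f\|\,.
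\end{equation}
Indeed, $A=\e^\varphi\cT\e^{-\varphi}$ satisfies
\[
|\langle f,Af\rangle|\le\sum_{x,x'}\cT(x,x')\cosh\big(\varphi(x)-\varphi(x')\big)|f(x)f(x')|\le\e^{\lambda+\kappa^2}\|f\|^2\,.
\]
An operator with numerical radius at most $w$ satisfies $\|A^n\|\le2w^n$, by the power inequality \cite{Pea66}. The case $V=0$ gives the same bound for $Q$.

\smallskip\noindent\emph{The ground state identity.} For real $g$ and $z$, and finitely supported complex $\zeta$, expanding the square gives
\begin{equation}\label{eq:IMS}
\langle\zeta g,(z-\cT)\zeta g\rangle=\sum_x|\zeta|^2\,g\,(z-\cT)g+\frac12\sum_{x,x'}\cT(x,x')g(x)g(x')|\zeta(x)-\zeta(x')|^2\,.
\end{equation}

\noindent\emph{Cutoffs of small energy.} The form $\cE(f,g)\coloneqq\langle f,(\e^\lambda-\cT)g\rangle$ is non-negative; write $\cE(f)=\cE(f,f)$. By \eqref{eq:sharp} and $\cE(f^\sharp)\ge0$,
\[
|\langle f,\cV f\rangle|\le\langle f^\sharp,\cV f^\sharp\rangle\le\langle f^\sharp,(\e^\lambda-Q)f^\sharp\rangle=\langle f,(\e^\lambda-Q)f\rangle\,.
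\]
So $\cE(f)\le2\langle f,(\e^\lambda-Q)f\rangle$, whatever the sign of $V$.

Let $t\le L$ and let $\Lambda$ be a square of side $4\sqrt t$. Let $\zeta_\Lambda$ equal $1$ within distance $3\sqrt t$ of its center, vanish beyond distance $3\sqrt t\,\delta^{-1/4}$, and be affine in the logarithm of the distance in between. Then $\langle\zeta_\Lambda,(1-Q)\zeta_\Lambda\rangle\le C/\log(1/\delta)$ and $\lambda\|\zeta_\Lambda\|^2\le C\sqrt\delta$. Hence
\begin{equation}\label{eq:cutoff}
\zeta_\Lambda=1\text{ on }\Lambda\,,\qquad\cE(\zeta_\Lambda)+\lambda\|\zeta_\Lambda\|^2\le C\gep^2\,.
\end{equation}
This is where recurrence is used. Such cutoffs are classical for planar Schr\"odinger operators; see \cite{DHKS03} for potentials of indefinite sign.

\subsection{Proof of Proposition~\ref{prop:var}}
Let $z=\e^{1/t}$ and $f=q_{t-1}$, and write $\langle k\rangle\coloneqq t^{-1/2}+|k|$. We compare the non-negative functions
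\[
g\coloneqq t^{-1}(z-\cT)^{-1}f\,,\qquad g_0\coloneqq t^{-1}(z-Q)^{-1}f\,.
\]
We have $g-g_0=t^{-1}\sum_{j\ge0}z^{-j-1}\cD_jf$. By \eqref{eq:words}, $\cD_{n+i}f\succeq\cD_nQ^if\succeq\cD_nq_{2t-3}$ for $0\le i<t/2$. Hence $\cD_nq_{2t-3}\preceq C\e^{n/t}(g-g_0)$, and it is enough to prove that
\begin{equation}\label{eq:resolvent}
\langle k\rangle\,|\hat g(k)-\hat g_0(k)|\le C\gep\,t^{-1/2}\,,\qquad k\in\TT\,.
\end{equation}

\noindent\emph{Step 1: localization.} By \eqref{eq:weighted} with $\varphi(x)=|x|/(2\sqrt t)$, we have $\|\e^\varphi g\|\le C\|\e^\varphi f\|\le Ct^{-1/2}$. For $y\in\Z^2$, let $\Lambda_y$ be the square of side $4\sqrt t$ centered at $y\sqrt t$. Then
\[
b_y\coloneqq\|(f+g)\ind_{\Lambda_y}\|\le C\e^{-|y|/2}\,t^{-1/2}\,.
\]
Let $e_k(x)=\e^{ik\cdot x}$. We write $e_kg=\sum_yg_y$, where
\[
g_y(x)\coloneqq e_k(x)\,g(x)\prod_{i=1,2}\big(1-|x_i/\sqrt t-y_i|\big)_+\,.
\]
Both $g_y$ and $\cT g_y$ are supported in $\Lambda_y$. Since $z\ge\e^\lambda$ and $(z-\cT)g=f/t$, the identity \eqref{eq:IMS} gives $\cE(g_y)\le C\langle k\rangle^2b_y^2$.

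\smallskip\noindent\emph{Step 2: testing against a cutoff.} As $\zeta_{\Lambda_y}=1$ on $\Lambda_y$ and $Q$ preserves sums,
\[
\sum_x\cV g_y(x)=(\e^\lambda-1)\sum_xg_y(x)-\cE(\zeta_{\Lambda_y},g_y)\,.
\]
The first term on the right has modulus at most $C\lambda\sqrt t\,b_y\le C\delta\langle k\rangle b_y$. By Cauchy--Schwarz for $\cE$ and \eqref{eq:cutoff}, the second has modulus at most $C\gep\langle k\rangle b_y$. Summing over $y$,
\begin{equation}\label{eq:tested}
\Big|\sum_x\cV(e_kg)(x)\Big|\le C\gep\,\langle k\rangle\,t^{-1/2}\,.
\end{equation}

\noindent\emph{Step 3: commuting $\cV$ and $e_k$.} In terms of the spectral measure $\nu$, and with $l=k+k'$,
\[
\sum_x\cV(e_kg)(x)=\int\hat P(l-k)\,\hat g(l)\,\nu(\dd k')\,,\qquad\widehat{\cV g}(k)=\int\hat P(k)\hat P(l)\,\hat g(l)\,\nu(\dd k')\,.
\]
By the addition formula for the cosine, $|\hat P(l-k)-\hat P(k)\hat P(l)|\le\sum_i|\sin(k_i/2)\sin(l_i/2)|$. Both this bound and $|\hat g(l)|$ are $2\pi$-periodic in each $l_i$. So the two integrals differ by at most $\delta|k|\mathfrak m$, where $\mathfrak m\coloneqq\sup_{l\in\TT}\langle l\rangle|\hat g(l)|<\infty$.

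Finally, $(z-Q)(g-g_0)=\cV g$ and $z-\hat Q(k)\ge c\langle k\rangle^2$. With \eqref{eq:tested}, this gives
\[
\langle k\rangle\,|\hat g(k)-\hat g_0(k)|\le C\big(\gep\,t^{-1/2}+\delta\,\mathfrak m\big)\,.
\]
Since $\langle k\rangle|\hat g_0(k)|\le Ct^{-1/2}$, we get $\mathfrak m\le Ct^{-1/2}$ for small $\delta$, and \eqref{eq:resolvent} follows.\qed

\subsection{Proof of Lemma~\ref{lem:ground}}
Choose a non-zero, finitely supported $f\ge0$ with $\langle f,\cT f\rangle\ge\e^{3\lambda/4}\|f\|^2$. Let $(\zeta_y)$ be all the lattice translates of a tent function of width $C\lambda^{-1/2}$ and of norm one. Then $\sum_y\zeta_y^2=1$. If $C$ is large, then also $\sum_y\zeta_y(x)\zeta_y(x')\ge\e^{-\lambda/4}$ for $|x-x'|_\infty\le1$. Hence
\[
\sum_y\langle\zeta_yf,\cT\zeta_yf\rangle\ge\e^{\lambda/2}\sum_y\|\zeta_yf\|^2\,.
\]
So the restriction of $\cT$ to some square of side $C\lambda^{-1/2}$ has top eigenvalue at least $\e^{\lambda/2}$. Let $\phi\ge0$ be its normalized Perron--Frobenius eigenvector, extended by zero. Then $\cT\phi\ge\e^{\lambda/2}\phi$ and $\cE(\phi)\le2\lambda$. It remains to bound $\|\phi\|_1$ from below.

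Let $\psi=(\e^{2\lambda}-\cT)^{-1}q_1>0$. For nearest neighbors $x\sim x'$ in $\LL_1$ we have $\cT(x,x')\ge\frac1{10}$; put $\gamma=\gamma_{xx'}\coloneqq(\psi(x')/\psi(x))^{1/2}$. For finitely supported real $f$, the identity \eqref{eq:IMS} with $g=\psi$, $\zeta=f/\psi$ and $z=\e^{2\lambda}$ gives
\begin{equation}\label{eq:twisted}
\sum_{x\sim x'}\big(\gamma f(x)-\gamma^{-1}f(x')\big)^2\le C\big(\cE(f)+\lambda\|f\|^2\big)\,.
\end{equation}
Tile $\LL_1$ by squares $\Lambda$ with $\lceil\sqrt L\rceil^2$ points each. Applying \eqref{eq:twisted} to the cutoffs \eqref{eq:cutoff} with $t=L$ gives $\sum_{x\sim x'\in\Lambda}(\gamma-\gamma^{-1})^2\le C\gep^2$ for each tile. Moreover,
\[
|\phi(x)-\phi(x')|\le|\gamma\phi(x)-\gamma^{-1}\phi(x')|+|\gamma-\gamma^{-1}|\big(\phi(x)+\phi(x')\big)\,.
\]
Let $\tilde\phi$ be obtained by averaging $\phi$ over each tile. The planar Sobolev--Poincar\'e inequality and Cauchy--Schwarz give
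\begin{align*}
\|(\phi-\tilde\phi)\ind_\Lambda\|^2&\le C\Big(\sum_{x\sim x'\in\Lambda}|\phi(x)-\phi(x')|\Big)^2\\
&\le CL\sum_{x\sim x'\in\Lambda}\big(\gamma\phi(x)-\gamma^{-1}\phi(x')\big)^2+C\gep^2\|\phi\ind_\Lambda\|^2\,.
\end{align*}
We sum over the tiles and use \eqref{eq:twisted} with $f=\phi$. For small $\delta$ this gives $\|\phi-\tilde\phi\|^2\le C(L\lambda+\gep^2)\le\frac14$. Therefore $\frac12\le\|\tilde\phi\|\le\|\phi\|_1/\sqrt L$.\qed

\appendix

\section{The tail condition}

In the appendices, constants may depend on the data of the statement being proved.

\subsection{Proof of Proposition~\ref{prop:examples}}
\emph{Cases (a) and (c).} For $H\ge2$ we have $\Psi(y)\le C_H(y-1)^2+\Psi_H(y)$, where
\[
\Psi_H(y)\coloneqq2^{p+1}(y-H)_+^p+\log_+\frac1{Hy}\,.
\]
This function is convex, so $\EE\Psi_H(X)\le\EE\Psi_H(\eta(1,0))$. In case (a) the right side vanishes for $H=\e^2$. In case (c) it is at most $C\exp(-c(\log H)^2/\beta^2)$. There we may assume that $\omega$ is not constant, and then $V\ge V(0)\ind_{\{0\}}$ gives $\tf_2\ge\e^{-C/\beta^2}$, by Theorem~\ref{thm:iid}. It suffices to take $H$ large.

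\smallskip\noindent\emph{Case (b).} Let $\mathsf l(b)=\log\EE[\e^{b\hat\omega_1}]$, so that $0\le\mathsf l(b)\le b^2$ for small $b$. Let $\EE_i$ denote conditioning on $\hat\omega_1,\dots,\hat\omega_i$, and set $X_i=\EE_i[X]$ and $Y_i=X_i/X_{i-1}$. We first show that
\begin{equation}\label{eq:onestep}
\EE_{i-1}[\Psi(Y_i)]\le C\varsigma^2\,,\qquad\text{where }\varsigma^2\coloneqq\EE_{i-1}[(Y_i-1)^2]\,.
\end{equation}
Given the past, $Y_i=g(\hat\omega_i)$, where $g$ is a convex combination of functions $s\mapsto\e^{bs-\mathsf l(b)}$ with $|b|\le\beta$. Since $y-1-\log y\le(y-1)^2/y$, we get $\Psi(Y_i)\le C\e^{p\beta|\hat\omega_i|}(Y_i-1)^2$. This proves \eqref{eq:onestep} if $\hat\omega_1$ is bounded.

Otherwise, fix three disjoint compact intervals to which the law of $\hat\omega_1$ gives positive mass. Each contains a point where $|g-1|\le C\varsigma$. By the mean value theorem, $|g'|\le C\varsigma$ and $g''\le C\varsigma$ at some points of a fixed compact set. Since $0\le g''(s)\le\e^{\beta|s-s'|}g''(s')$, integration gives $|g(s)-1|\le C\varsigma(1+s^2)\e^{\beta|s|}$ for all $s$. Again \eqref{eq:onestep} follows, for small $\beta$.

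Let $\tau$ be the first $i$ with $X_i\notin[\frac12,2]$. Then $\PP(\tau<\infty)\le4\Var(X)$, and $\Psi(X)\le C(X-1)^2$ on $\{\tau=\infty\}$. The ratio $X/X_i$ is a convex combination of products $\prod_{j>i}\e^{b_j\hat\omega_j-\mathsf l(b_j)}$ with $\sum_jb_j^2\le\beta^2$, so $\EE_i[\Psi(X/X_i)]\le C$. Also $1+\Psi(yy')\le C(1+\Psi(y))(1+\Psi(y'))$. Therefore, by \eqref{eq:onestep},
\[
\EE[\Psi(X);\tau<\infty]\le C\,\PP(\tau<\infty)+C\sum_i\EE\big[(Y_i-1)^2;\,i\le\tau\big]\le C\Var(X)\,.
\]
This proves case (b).\qed

\subsection{Proof of Proposition~\ref{prop:counter}}
We construct bounded environments $\omega_j$ and numbers $\beta_j\le1/j$, decreasing in $j$, such that
\begin{equation}\label{eq:strict}
-\tf(\beta_j)<\frac2{\e^j-1}\,\tf_2(\beta_j)\,.
\end{equation}
Recall that $\tf=\sup_N\frac1N\EE\log W_N^\beta$, and that $\e^{\tf_2}$ is the supremum of $\langle f,\cT f\rangle$ over finitely supported unit vectors. So \eqref{eq:strict} is an open condition for the convergence of finite-dimensional laws with bounded exponential moments.

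Let $\omega_0=0$. Suppose that $\omega_{j-1}$ is bounded, and that its values at any two sufficiently distant sites are independent. By \eqref{eq:weak} below and Theorem~\ref{thm:main}, both $\tf_2$ and $|\tf|$ are then $O(\e^{-c/\beta^2})$. Add an independent field, constant in space, that equals $j/\beta$ with probability $\alpha=\e^{-j^2/\beta}$ and $0$ otherwise. This adds at most $\alpha(\e^j-1)$ to $-\tf(\beta)$, and it adds $(1+o(1))\alpha(\e^j-1)^2$ to $\tf_2(\beta)$ as $\beta\downarrow0$. So \eqref{eq:strict} holds if $\beta=\beta_j$ is small enough.

Now replace the added field by one with the same marginal that is constant on the cells of a uniformly shifted square grid, and independent between cells. If the mesh is large, \eqref{eq:strict} persists. This defines $\omega_j$, which again satisfies the induction hypothesis.

Let $\omega=\lim_j\omega_j$. For $b>0$ we have $\EE[\e^{b(\omega-\omega_j)(1,0)}]\le\prod_{i>j}(1+\e^{(bi-i^2)/\beta_i})$. This is finite, so $\omega$ has all exponential moments. For $b\le j$ it tends to $1$ as $\beta_{j+1}\downarrow0$, whatever the later choices. So if each $\beta_{j+1}$ is small enough, $\omega$ satisfies \eqref{eq:strict} for every $j\ge2$.\qed

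\section{Asymptotics of \texorpdfstring{$\tf_2$}{F2}: proof of Corollary~\ref{cor:explicit}}

By Theorem~\ref{thm:main} and Proposition~\ref{prop:examples}, it suffices to estimate $\lambda$. We have $V=\e^{\beta^2h}-1$ for Gaussian fields, and $V=(\tanh\beta)^2h$ for centered $\{-1,1\}$-valued fields. Let $G_\lambda\coloneqq\sum_{n\ge1}\e^{-\lambda n}q_{2n}$. We use the following standard consequences of the local limit theorem:
\begin{gather*}
G_\lambda(x)=\tfrac1\pi\log(1/\lambda)-\tfrac2\pi\log_+|x|+O(1)\quad\text{for }|x|\le2\lambda^{-1/2}\,,\\
0\le\mathsf a_\lambda(x)\coloneqq G_\lambda(0)-G_\lambda(x)\le C\log(2+|x|)\quad\text{for all }x\,.
\end{gather*}
In cases (i)--(iii) we have $\sum_{\LL_0}V\in(0,\infty]$, so testing $\cT$ on logarithmic cutoffs shows that $\lambda>0$. As $V$ vanishes at infinity, $\e^\lambda$ is then an eigenvalue of $\cT$. Applying $P$ to an eigenvector gives a non-zero $\psi\in\ell^2(\LL_0)$ with $\psi=G_\lambda*(V\psi)$.

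\subsection{Summable correlations}
We use the weak coupling expansion of \cite{Sim76}. Let $\|V\|_*=\sum_x|V(x)|\log^2(2+|x|)=O(\beta^2)$. The equation for $\psi$ reads $\psi+\mathsf a_\lambda*(V\psi)=G_\lambda(0)\langle V,\psi\rangle$. On the space of functions that are $O(\log(2+|x|))$, the map $\psi\mapsto\mathsf a_\lambda*(V\psi)$ has norm at most $C\|V\|_*$. So $\langle V,\psi\rangle\ne0$, and a Neumann series gives, whenever $\lambda>0$,
\begin{equation}\label{eq:weak}
\frac1{G_\lambda(0)}=\sum_{x\in\LL_0}V(x)-\langle V,\mathsf a_\lambda*V\rangle+O(\|V\|_*^3)\,.
\end{equation}
The right side is $\beta^2\Sigma_h+O(\beta^4)$, which proves (ii).

If $\Sigma_h=0$, then $-\langle h,\mathsf a_\lambda*h\rangle=\langle h,G_\lambda*h\rangle$. This is bounded, and it increases to $\sum_{n\ge1}\langle h,q_{2n}*h\rangle$ as $\lambda\downarrow0$. So the right side of \eqref{eq:weak} is $\beta^4(\Gamma_h+o(1))$, which proves (iii).

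\subsection{Critical correlations}
Since $V\ge0$, the Birman--Schwinger principle says that convolution by $G_\lambda$ satisfies $\|\sqrt VG_\lambda\sqrt V\|=1$. The same operator is studied in \cite{CRW26b}. Put $s_*=\frac12\log(1/\lambda)$ and $s(x)=\log_+|x|$. We claim that
\begin{equation}\label{eq:BS}
\|\sqrt hG_\lambda\sqrt h\|=\frac{8\,s_*^{a+2}}{(a+2)^2z_a^2}+O(s_*^{a+1})\,.
\end{equation}
Since $V=\beta^2h(1+O(\beta^2))$, this gives $2s_*=\mathscr C_a\beta^{-2/(a+2)}+O(1)$, which is (i).

The norm in \eqref{eq:BS} equals $\|G_\lambda^{1/2}hG_\lambda^{1/2}\|$, and $G_\lambda$ has operator norm at most $1/\lambda$. So restricting $h$ to $\{s(x)\le s_*\}$ changes it by $O(s_*^a)$. On this set,
\[
G_\lambda(x-y)=\frac2\pi\big(s_*-s(x)\vee s(y)\big)+O\Big(1+\log_+\frac{|x|\vee|y|}{1+|x-y|}\Big)\,.
\]
After multiplication by $\sqrt{h(x)h(y)}$, the error term has Hilbert--Schmidt norm $O(s_*^{a+1})$. Now $s_*-s\vee s'$ is the reproducing kernel of the space of functions with $f(s_*)=0$ and squared norm $\int_0^{s_*}(f')^2$. So the main term has norm
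\[
\frac2\pi\sup_f\sum_{s(x)\le s_*}h(x)f(s(x))^2\,,
\]
where $f$ ranges over the unit ball of that space.

Our hypothesis gives $\sum_{s(x)\le s}h(x)=\frac\pi{a+1}s^{a+1}+O(1+s^a)$. Integrating by parts, the last sum is $\pi\int_0^{s_*}s^af^2+O(s_*^{a+1})$. The supremum of $\int_0^{s_*}s^af^2$ is $s_*^{a+2}/E$, where $E$ is the first eigenvalue of $-f''=Es^af$ with $f'(0)=f(1)=0$. The solution is $f(s)=\sqrt s\,J_{-1/(a+2)}(z_as^{(a+2)/2})$, with $E=((a+2)z_a/2)^2$. This proves \eqref{eq:BS}.

\subsection{Moving averages}
We have $\mathsf l(b+b')-\mathsf l(b)-\mathsf l(b')=bb'(1+O(\beta))$ for $b,b'\in[0,\beta]$. As $h_0\ge0$, this gives $\log(1+V(x))=\beta^2h(x)(1+O(\beta))$, uniformly in $x$. By \eqref{eq:replica}, $\tf_2(\beta)$ therefore lies between the second moment exponents of the Gaussian model at the inverse temperatures $\beta(1\pm C\beta)$. We conclude by applying Theorem~\ref{thm:main} to both models, and Theorem~\ref{thm:BC} to the Gaussian one.\qed

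\end{document}
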